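\documentclass[leqno,12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Prop}[Lem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\tt Proof.} }
\newcommand{\gap}{\vskip 2ex\noindent}

\begin{document}
\title[Pseudoconcave Homogeneous Manifolds]{A Characterization of Pseudoconcave Homogeneous Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary connected complex Lie group $G$ we determine the homogeneous manifolds $G/H$ that are pseudoconcave in the sense of Andreotti. They are exactly those without nonconstant plurisubharmonic functions, and this property is decided by an explicit condition on $H$. The solvable case proves a conjecture of Farooki and Gilligan and extends it to all complex solvmanifolds.
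\end{abstract}

\maketitle

\section{Introduction}

A recurring question about a complex homogeneous manifold $X=G/H$ is how much of its function theory can be seen on a compact subset. Gilligan and Oeljeklaus \cite{GO} raise it for solvmanifolds, in connection with plurisubharmonic functions and K\"ahler metrics. A very strong form of such control is the pseudoconcavity of Andreotti \cite{An}. A pseudoconcave manifold behaves like a compact one: every holomorphic vector bundle has a finite-dimensional space of sections, and the meromorphic functions form an algebraic function field. One would therefore like to know which $G/H$ are pseudoconcave.

\gap
By \cite{AH} a pseudoconcave complex Lie group is a torus. Pseudoconcave homogeneous manifolds are studied in \cite{HS}; see also \cite{Hu}. Recently Farooki and Gilligan \cite{FG} conjectured that, for a solvmanifold $G/\Gamma$ whose nilradical fibration has compact base, three conditions are equivalent: pseudoconcavity, the absence of nonconstant plurisubharmonic functions, and the absence of nonconstant pluriharmonic functions. They prove this for $G=\C^k\ltimes N$ with $N$ nilpotent of step at most two, under a genericity condition on $\Gamma\cap N$. If $\Gamma$ splits, they obtain the equivalence of the last two conditions in any step.

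\gap
For non-solvable groups there are Liouville theorems for invariant plurisubharmonic functions; see \cite{BO} and \cite{Wi}. These concern functions on all of $X$. Pseudoconcavity instead asks for a relatively compact open set that is concave at each of its boundary points.

\gap
In the present paper we settle the problem with no restriction on $G$ or $H$. The main result, Theorem \ref{MT}, says that {\it a complex homogeneous manifold is pseudoconcave if and only if it has no nonconstant plurisubharmonic function}. It also shows that this can fail for only two reasons. Either $H$ has a bounded orbit, other than a $G$-fixed point, in a finite-dimensional representation, or $H$ lies in the kernel of a nonzero dominant real character of a parabolic subgroup. This criterion is an analytic counterpart of Sukhanov's description of observable algebraic subgroups \cite{Su}. The theorem does not decide when $G/H$ is K\"ahler.

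\gap
The proof starts from Hirschowitz's idea of measuring the distance to the boundary of a pseudoconvex set along holomorphic vector fields \cite{Hi}. Allowing words of arbitrary length in the flows gives a length metric, and limits of boundary distances for this metric are plurisubharmonic and nonconstant. When no such limit exists, we build a pseudoconcave set by thickening finitely many Poletsky discs. The criterion is proved first for reductive groups and then by induction over the radical. After three examples, we show that an algebraic homogeneous space is pseudoconcave exactly when its regular functions are constant. The paper ends with the classification of pseudoconcave solvmanifolds.

\section{Hulls and Pseudoconcave Sets}

{\it Throughout, $G$ is a connected complex Lie group with Lie algebra $\g$. A subgroup $H$ is arbitrary, except that it is closed and complex whenever we form $G/H$. A function $u$ on $G$ is {\bf $H$-invariant} if $u(xh)=u(x)$ for all $h\in H$.}

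\gap
We write psh for plurisubharmonic and exclude the constant $-\infty$. By Liouville's theorem along one-parameter subgroups, a psh function on $G$ that is bounded above is constant.

In this section $G$ is Stein and of positive dimension. Simply connected groups and reductive groups are Stein. We write $\widehat A$ for the holomorphically convex hull of a compact set $A\subset G$, and use three standard facts; see \cite{Ho1}, \cite{Ho2}.
\begin{itemize}
\item[(A)] In a Stein manifold, $\max_{\widehat A}u=\max_A u$ if $u$ is psh near $\widehat A$.
\item[(B)] Let $\Omega\subset G$ be open and pseudoconvex, and let $E:\C\to G$ be holomorphic with $E(0)=e$. Then $-\log\inf\{|t|: E(t)x\notin\Omega\}$ is psh or identically $-\infty$ on each component of $\Omega$. This is the theorem on the Hartogs radius for the pseudoconvex set $\{(x,t):E(t)x\in\Omega\}$.
\item[(C)] On a connected manifold let $(u_n)$ be psh, locally uniformly bounded above, and not tending locally uniformly to $-\infty$. Then a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a psh function $u$. Along it, $\limsup u_n(y_n)\le u(y)$ whenever $y_n\to y$. An inequality between two psh functions that holds almost everywhere holds everywhere.
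\end{itemize}

\begin{Def}[\cite{An}]
A nonempty relatively compact open set $Z$ in a connected complex manifold $X$ is {\bf pseudoconcave} if every $z\in\partial Z$ has a fundamental system of neighbourhoods $N$ for which $z$ is an interior point of the $\mathcal O(N)$-hull of $N\cap Z$. The manifold $X$ is pseudoconcave if it contains such a set.
\end{Def}

\begin{Def}
A subgroup $H\subset G$ is {\bf filling} if there is a compact set $C\subset G$ such that every compact subset of $G$ lies in $\widehat{CF}$ for some finite $F\subset H$.
\end{Def}

Fix a Hermitian norm on $\g$ and put
\[
 |g|:=\inf\Big\{\sum|\xi_i| \ :\ g=\exp\xi_1\cdots\exp\xi_N,\ N\ge1\Big\}.
\]
Then $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$, and $|\cdot|$ is continuous. It dominates the distance from $e$ in a left-invariant Riemannian metric, so the sets $C_r:=\{|g|\le r\}$ are compact.

\begin{Lem}\label{dist}
Let $\Omega\ne G$ be a pseudoconvex open set and $\delta(x):=\inf\{|g|:gx\notin\Omega\}$. Then $|\delta(gx)-\delta(x)|\le|g|$, and $-\log\delta$ is psh on $\Omega$. If $\delta(x)>1$, then $\min_{g\in C_1}\delta(gx)=\delta(x)-1$.
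\end{Lem}

\pf The inequality is clear, so $\delta$ is continuous. Apply (B) to the curves
\[
 E(t)=\exp(t\xi_1)\cdots\exp(t\xi_N),\qquad \sum|\xi_i|=1 .
\]
The supremum of the resulting functions is $-\log\delta$. Being continuous, it is psh.

Now take a word of length less than $\delta(x)+\varepsilon$ that carries $x$ out of $\Omega$. Splitting one exponential, write it as $g_1g_2$ with $g_2$ a word of length $1$. Then $\delta(g_2x)<\delta(x)-1+\varepsilon$. \qed

\begin{Prop}\label{dich}
A subgroup $H$ is filling if and only if every $H$-invariant psh function is constant. If $H$ is not filling, there is a nonconstant $H$-invariant psh function $b$ with $|b(gx)-b(x)|\le|g|$ for all $g,x\in G$.
\end{Prop}

\pf If $H$ is filling and $u$ is invariant and psh, then $u\le\max_Cu$ by (A). Hence $u$ is constant.

Suppose that $H$ is not filling. Let $\Omega_r$ be the union of the interiors of the sets $\widehat{C_rF}$, with $F\subset H$ finite. It is a directed union of pseudoconvex open sets, hence pseudoconvex. Moreover $\Omega_rH=\Omega_r$ and $\Omega_r\ne G$. The function $\delta_r$ given by Lemma \ref{dist} is $H$-invariant, and $m_r:=\delta_r(e)$ satisfies $r\le m_r<\infty$.

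By the Arzel\`a--Ascoli theorem, $m_r-\delta_r$ converges locally uniformly along a sequence $r\to\infty$. Its limit $b$ is invariant and satisfies the stated inequality. Since $m_r\to\infty$, the functions
\[
 -m_r\log\frac{\delta_r}{m_r}=-m_r\log\Big(1-\frac{m_r-\delta_r}{m_r}\Big)
\]
have the same limit, so $b$ is psh. Finally $b(e)=0$, while $\max_{C_1}b=1$ by Lemma \ref{dist}. \qed

\gap
We next use the theorem of Poletsky \cite{Po}, extended to manifolds by Rosay \cite{Ro}. Let $\Delta$ be the unit disc and $w$ a bounded upper semicontinuous function on a complex manifold $W$. The theorem says that
\[
 Pw(x):=\inf_f\frac1{2\pi}\int_0^{2\pi}w(f(e^{i\theta}))\,d\theta
\]
is psh, where $f$ runs over the maps into $W$ that are holomorphic near $\overline\Delta$ and satisfy $f(0)=x$.

\begin{Prop}\label{conc}
If $H$ is a filling closed complex subgroup, then every compact subset of $G/H$ is contained in a pseudoconcave open set.
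\end{Prop}

\pf Let $p:G\to G/H$ be the projection. Choose open sets $U\Subset U'\Subset G$ such that $C\subset U$ and $p(U)$ contains the given compact set. Choose a finite $F\subset H$ with $U'\subset\widehat{CF}$, and a relatively compact open neighbourhood $W$ of $\widehat{CF}$.

Let $w$ be the indicator function of $W\setminus UF$. Then $Pw=0$ on $CF$, hence on $U'$ by (A). Thus every point of $U'$ is the centre of a disc in $W$ whose boundary lies in $UF$ outside a closed set of arbitrarily small measure.

\gap
As a manifold, $G$ is the product of a maximal compact subgroup and a Euclidean space of positive dimension. Let $\nu:G\to[0,\infty)$ be the squared norm of the Euclidean coordinate and $B(s):=\{\nu<s\}$. Choose $a>1$ with $\overline{B(1)}\;\overline W\subset B(a)U'$. Since $\overline U\subset U'$, we also have $\overline{B(a)}\;\overline U\subset B(a)U'$. By compactness there are $x_1,\dots,x_k\in U'$ and $a'<a$ with
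\[
 Q:=\overline{B(1)}\;\overline W\ \cup\ \overline{B(a)}\;\overline U\ \subset\ \bigcup_j B(a')x_j .
\]
The function $\nu$ has no critical points on the compact set $\{1\le\nu\le a\}$. So there is $M>0$ such that each $g$ in this set admits a $\xi\in\g$ with
\begin{equation}\label{taylor}
 \nu(\exp(\zeta\xi)g)\le\nu(g)+\re\zeta+M|\zeta|^2\quad\text{for small }\zeta\in\C .
\end{equation}

Put $T:=e^{4M(a-1)}$. Take discs $f_j$ as above with $f_j(0)=x_j$. Take continuous functions $h_j:\overline\Delta\to[1,T]$, harmonic in $\Delta$, with $h_j(t)=T$ whenever $|t|=1$ and $f_j(t)\notin UF$. By choosing the exceptional sets small we can make $h_j(0)$ as close to $1$ as we wish. We may thus arrange, with $\eta>0$ small, that the functions
\[
 \varphi_j:=a-\frac1{4M}\log s_j,\qquad s_j(t):=h_j(t)+\eta(1-|t|^2),
\]
satisfy $\varphi_j(0)>a'$. Note that $\varphi_j\le a$, and that on $\Delta$
\begin{equation}\label{sub}
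 \frac{\partial^2\varphi_j}{\partial t\,\partial\bar t}
 =\frac{\eta}{4Ms_j}+4M\Big|\frac{\partial\varphi_j}{\partial t}\Big|^2 .
\end{equation}
Define
\[
 Z:=\{\,p(gf_j(t))\ :\ 1\le j\le k,\ t\in\Delta,\ \nu(g)<\varphi_j(t)\,\}.
\]
This set is open and relatively compact. Taking $t=0$ shows that $p(Q)\subset Z$.

\gap
Let $z\in\partial Z$. Then $z=p(gf_j(t_0))$ with $|t_0|\le1$ and $\nu(g)\le\varphi_j(t_0)$. As $z\notin p(Q)$, we have $\nu(g)>1$. If $|t_0|=1$, then $\varphi_j(t_0)>1$ gives $h_j(t_0)<T$, so $f_j(t_0)\in UF$ and $z\in p(Q)$. This is impossible, so $t_0\in\Delta$. Since $z\notin Z$, it follows that $\nu(g)=\varphi_j(t_0)$.

Write $\varphi=\varphi_j$. With all derivatives taken at $t_0$ and $q(\tau):=2\varphi_t\tau+\varphi_{tt}\tau^2$, we have
\[
 \varphi(t_0+\tau)=\varphi(t_0)+\re q(\tau)+\varphi_{t\bar t}|\tau|^2+o(|\tau|^2).
\]
By (\ref{taylor}) and (\ref{sub}), $\nu(\exp(q(\tau)\xi)g)<\varphi(t_0+\tau)$ for small $\tau\ne0$. Hence the holomorphic disc
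\[
 \psi(\tau):=p\big(\exp(q(\tau)\xi)\,g\,f_j(t_0+\tau)\big)
\]
satisfies $\psi(0)=z$ and $\psi(\tau)\in Z$ for small $\tau\ne0$.

Given a neighbourhood $N$ of $z$, restrict $\psi$ to a closed disc that it maps into $N$, with boundary in $N\cap Z$. The translates $g'\psi$ with $g'$ near $e$ have the same property, and their centres fill a neighbourhood of $z$. By the maximum principle these centres lie in the $\mathcal O(N)$-hull of $N\cap Z$. \qed

\gap
The converse is known; see \cite{FG}. We include the short argument.

\begin{Lem}\label{conv}
If $G/H$ is pseudoconcave, its psh functions are constant.
\end{Lem}

\pf Let $Z$ be pseudoconcave. At each boundary point choose $N$ relatively compact in a coordinate ball and apply (A) in that ball. This gives one neighbourhood $Z'$ of $\overline Z$ with $\sup_{Z'}u\le\max_{\overline Z}u$ for all psh functions $u$ on $G/H$. Choose $\varepsilon>0$ with $C_\varepsilon\overline Z\subset Z'$. Applying the inequality to translates of $u$, we get by induction $u\le\max_{\overline Z}u$ on $(C_\varepsilon)^n\overline Z$ for all $n$. So $u$ is bounded above. \qed

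\section{The reductive case}

An {\it adjoint module} of $G$ is a subquotient of a finite sum of modules $\g^{\otimes m}\otimes(\g^*)^{\otimes n}$. A {\it real character} is a continuous homomorphism to $(\R,+)$; on $G$ it is pluriharmonic. A subgroup $P$ is {\it parabolic} if it is the preimage of a parabolic subgroup of $G/R$, where $R$ is the radical. We allow $P=G$. A real character of $P$ is {\it dominant} if it has the form
\begin{equation}\label{dom}
 \lambda=\mu+\sum_j a_j\log|\omega_j|,\qquad a_j>0 ,
\end{equation}
where $\mu$ is a real character of $G$, and $P$ acts by $\omega_j:P\to\C^*$ on a line $\C v_j$ in an adjoint module. The sum is finite and may be empty.

\begin{Def}
A subgroup $H\subset G$ is {\bf obstructed} if one of the following holds.
\begin{itemize}
\item[a)] Some adjoint module contains a vector $v$, not fixed by $G$, whose orbit $Hv$ is bounded.
\item[b)] $H$ lies in the kernel of a nonzero dominant real character of a parabolic subgroup.
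\end{itemize}
\end{Def}

If the image of $H$ in a quotient group of $G$ is obstructed, then so is $H$. An obstructed subgroup has a nonconstant invariant psh function, namely
\begin{equation}\label{elem}
 \sup_{h\in H}\|ghv\|\qquad\text{or}\qquad \mu(g)+\sum_j a_j\log\|gv_j\| .
\end{equation}
The first is nonconstant because a bounded $G$-orbit is a point. Our aim is the converse. We recall a lemma from nonpositive curvature; see \cite[\S3]{BGS}.

\begin{Lem}\label{Bus}
Let $u$ be a convex function without a minimum on a Hadamard manifold. Then there is a Busemann function that is preserved by every isometry preserving $u$.
\end{Lem}

\pf Let $D_n=\{u\le c_n\}$ with $c_n\downarrow\inf u$, and fix a point $o$. Then $d(o,D_n)\to\infty$. Along a subsequence, $d(\cdot,D_n)-d(o,D_n)$ converges to an invariant $1$-Lipschitz function $\beta$, and the foot points of $o$ in $D_n$ converge to a point $z$ at infinity. The projections onto $D_n$ are $1$-Lipschitz, so the foot points of any other point also converge to $z$. Hence $\beta$ decreases with unit speed along every ray towards $z$. Its gradient therefore agrees almost everywhere with that of the Busemann function of $z$. \qed

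\begin{Prop}\label{red}
Let $G=S$ or $G=S\times\C^*$ with $S$ semisimple. If $H\subset G$ has a nonconstant invariant psh function, then $H$ is obstructed.
\end{Prop}

\pf Realize $G$ as a closed self-adjoint subgroup of ${\rm SL}(n,\C)$. Put $K=G\cap{\rm SU}(n)$ and $\mathfrak p=i\mathfrak k$, so that $G=K\exp\mathfrak p$. Let $b$ be given by Proposition \ref{dich} and define
\[
 u(g):=\int_G b(yg)\,e^{-{\rm tr}(y^*y)}dy
      =\int_G b(x)\,e^{-{\rm tr}(x^*x(g^*g)^{-1})}dx ,
\]
where Haar measure is normalized by $\int e^{-{\rm tr}(y^*y)}dy=1$. Both $|y|$ and the Haar volume of norm balls grow at most polynomially in the matrix norm. The first integral thus shows that $u$ is psh and $H$-invariant, and that $u-b$ is bounded. In particular $u$ is nonconstant and
\begin{equation}\label{lip}
 |u(gx)-u(x)|\le|g|+{\rm const}.
\end{equation}
The second integral is a Laplace transform in the positive definite matrix $(g^*g)^{-1}$. So $u$ is real analytic and left $K$-invariant.

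For $\xi\in\mathfrak p$ the subharmonic function $t\mapsto u(\exp(t\xi)g)$ does not depend on ${\rm Im}\,t$. Hence $u$ is convex on the Hadamard manifold $K\backslash G$ (compare \cite{Lo}), on which $G$ acts isometrically from the right.

\gap
Suppose first that $u$ has no minimum. By Lemma \ref{Bus}, $H$ preserves a Busemann function $\beta$. For a suitable Iwasawa decomposition $G=KAN$ we have, up to a constant, $\beta(Kan)=\lambda(\log a)$ with $\lambda$ a nonzero dominant linear form. Suitable multiples of the fundamental weights are highest weights of adjoint modules. Expanding $\lambda$ therefore gives
\[
 \beta(Kg)=\mu(g)+\sum_j a_j\log\|gv_j\|,\qquad a_j>0,
\]
with highest weight vectors $v_j$ and $K$-invariant norms. The stabilizer of the centre of $\beta$ is the parabolic subgroup $P$ that stabilizes all the lines $\C v_j$. So $H\subset P$, and the invariance of $\beta$ gives b).

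\gap
Now suppose that $u$ has a minimum. After translating $u$ on the right and conjugating $H$, it is attained at $e$. Put
\begin{align*}
 \mathfrak q&:=\{\xi\in\mathfrak p: u(\exp\xi)=u(e)\},\\
 \mathfrak j&:=\{\xi\in\g: u(g\exp t\xi)=u(g)\ \text{for all }g\in G,\ t\in\C\}.
\end{align*}
Then $\mathfrak j$ is a proper complex subalgebra. For $\xi\in\mathfrak q$ the function $u(\exp t\xi)$ is constant on $[0,1]$ by convexity, on $\R$ by analyticity, and on $\C$ by $K$-invariance. By (\ref{lip}), $t\mapsto u(g\exp t\xi)$ is bounded, hence constant. Thus $\mathfrak q=\mathfrak j\cap\mathfrak p$. Consequently $\mathfrak l:=\mathfrak q+i\mathfrak q$ is the complexification of $\mathfrak j\cap\mathfrak k$, a proper reductive subalgebra of $\g$.

Every $h\in H$ satisfies $u(h)=u(e)$, so $h=k\exp\xi$ with $k\in K$ and $\xi\in\mathfrak q$. Right translation by $k$ preserves $u$, so $\Ad(k)$ preserves $\mathfrak j$ and hence $\mathfrak l$. There are three cases.
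\begin{itemize}
\item If $\mathfrak l$ is not an ideal, a generator of $\bigwedge^{\dim\mathfrak l}\mathfrak l$ is not fixed by $G$. As $\mathfrak l$ is unimodular, $H$ multiplies it by numbers of modulus one. This is a).
\item If $\mathfrak l$ is an ideal not containing some simple ideal $\mathfrak s_1$, then $[\mathfrak l,\mathfrak s_1]=0$. So $H$ acts on $\mathfrak s_1$ through $K$, and a) holds.
\item Otherwise $G=S\times\C^*$ and $\mathfrak l$ is the Lie algebra of $S$. Then $\log|z|$ vanishes on $H$, where $z$ is the second coordinate. This is b) with $P=G$. \qed
\end{itemize}

\section{The Characterization}

The induction in the main theorem rests on three lemmas. In all three, $G$ is simply connected and $V$ is the connected subgroup belonging to a minimal nonzero ideal inside the radical. So $V$ is a closed normal vector group, which we identify with its Lie algebra, and it is an irreducible $G$-module. {\it We assume that $H$ is not filling and that $VH$ is filling.} As $V$ is normal, left and right $V$-invariance are the same.

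For $\ell\in V^*$ let $\mathcal B_\ell$ be the set of $H$-invariant psh functions $\beta$ on $G$ with
\[
 \beta(vx)=\beta(x)+\re\ell(v)\qquad(v\in V,\ x\in G).
\]

\begin{Lem}\label{L1}
$\mathcal B_\ell$ is nonempty for some $\ell\ne0$.
\end{Lem}

\pf Let $b$ be given by Proposition \ref{dich} for $H$. It is not $V$-invariant, so it is unbounded above on some coset $Vx_0$. Let $C$ be a compact set showing that $VH$ is filling; we may assume $x_0\in C$. Put
\[
 \delta_n(x):=\inf\{\|v\|: v\in V,\ b(vx)\ge n\}\in[0,\infty],
\]
where $\|\cdot\|$ is a Hermitian norm on $V$. This function is lower semicontinuous, and
\begin{equation}\label{dl}
 \delta_n(vxh)\ge\delta_n(x)-\|v\|\qquad(v\in V,\ h\in H).
\end{equation}
Its minimum $m_n$ on $C$ is finite, tends to infinity, and is attained at a point $x_n$. By (B), applied to the lines in $V$,
\[
 u_n:=-m_n\log(\delta_n/m_n)
\]
is psh on the component of $\{b<n\}$ containing $C$, for large $n$. These components exhaust $G$, and $u_n(x_n)=0$.

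Let $A$ be compact and choose a finite $F\subset VH$ with $A\subset\widehat{CF}$. Since $xvh=(xvx^{-1})xh$, inequality (\ref{dl}) gives $\delta_n\ge m_n-M_A$ on $CF$, with $M_A$ independent of $n$. By (A) the same holds on $A$ for large $n$. Thus the $u_n$ are locally uniformly bounded above, and by (C) we may assume that they converge to a psh function $u$ on $G$. Wherever $u_n$ has a finite limit, $m_n-\delta_n$ has the same limit. So (\ref{dl}) gives
\[
 u(vxh)\le u(x)+\|v\| ,
\]
first almost everywhere and then everywhere. In particular $u$ is $H$-invariant.

Choose unit vectors $v_n$ with $b((m_nv_n)x_n)\ge n$. For $0\le t<m_n$ we have $\delta_n((tv_n)x_n)\le m_n-t$, hence $u_n((tv_n)x_n)\ge t$. We may assume $x_n\to x_*$ and $v_n\to v_*$. Then (C) gives $u((tv_*)x_*)\ge t$ for all $t\ge0$.

The functions $u((tv_*)x)-t$ decrease as $t\to\infty$. Their limit $\beta$ satisfies $\beta(x_*)\ge0$, so it is psh. It is $H$-invariant, and
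\[
 \beta(vx)\le\beta(x)+\|v\|,\qquad \beta((tv_*)x)=\beta(x)+t\quad(t\in\R).
\]
Therefore $\beta(vx)\le\beta(x)+\|v+tv_*\|-t$. Letting $t\to\infty$ yields $\beta(vx)\le\beta(x)+\re\langle v,v_*\rangle$. Replacing $(v,x)$ by $(-v,vx)$ gives equality. \qed

\begin{Lem}\label{L2}
If $V$ is not central, then $H$ satisfies a).
\end{Lem}

\pf The set $\Lambda:=\{\ell:\mathcal B_\ell\ne\emptyset\}$ is a convex cone and contains some $\ell_0\ne0$. It is $G$-invariant, since $\beta\in\mathcal B_\ell$ implies $\beta(g\,\cdot)\in\mathcal B_{\ell\circ\Ad(g)}$.

Suppose that $\Lambda\ne V^*$. Then there is $v_0\ne0$ with $\re\ell(v_0)\ge0$ on $\Lambda$. The holomorphic function $\ell_0(\Ad(g)v_0)$ has nonnegative real part, so it is constant. Thus $\ell_0$ vanishes on the submodule spanned by the vectors $\Ad(g)v_0-v_0$. This submodule is $V$, because $V$ is irreducible and not central. This contradiction shows that $\Lambda=V^*$.

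The sum of an element of $\mathcal B_\ell$ and one of $\mathcal B_{-\ell}$ is psh and $VH$-invariant, hence constant. So $\mathcal B_\ell$ contains exactly one function $\beta_\ell$ with $\beta_\ell(e)=0$, and it is pluriharmonic. By uniqueness $\ell\mapsto\beta_\ell$ is $\R$-linear, so $\beta_\ell=\re\ell\circ\phi$ for a smooth map $\phi:G\to V$. Uniqueness also gives
\[
 \phi(gx)=\phi(g)+\Ad(g)\phi(x).
\]
As $\phi$ vanishes on $H$, it follows that $\phi(hxh^{-1})=\Ad(h)\phi(x)$. Moreover $\phi$ is the identity on $V$.

The complex linear part $\pi\in{\rm End}(\g)$ of $d\phi_e$ is therefore a projection onto $V$ that commutes with $\Ad(H)$. If it commuted with $\Ad(G)$, its kernel would be an ideal complementary to $V$, and $V$ would be central. So a) holds for the vector $\pi$. \qed

\begin{Lem}\label{L3}
If $V$ is central, then $H$ is obstructed.
\end{Lem}

\pf Take $\ell\ne0$ with $\mathcal B_\ell\ne\emptyset$, and let $C$ be as in Lemma \ref{L1}. The $\beta\in\mathcal B_\ell$ with $\max_C\beta=0$ are uniformly bounded above on $CF$ for every finite $F\subset VH$, hence on every compact set. By (C) the image of $\mathcal B_\ell$ in $L^1_{\rm loc}(G)/\R$ is compact. It is convex and, since $V$ is central, stable under left translations.

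Let $B\supset R$ be the preimage of a Borel subgroup of $S:=G/R$. The Markov--Kakutani theorem, applied along the derived series of $B$, gives a $B$-fixed point. This is a function $\beta\in\mathcal B_\ell$ with
\[
 \beta(yx)=\beta(x)+\kappa(y)\qquad(y\in B)
\]
for a real character $\kappa$ of $B$.

On the Lie algebra $\mathfrak r$ of $R$ write $d\kappa=\re\chi$ with $\chi\in\mathfrak r^*$. The form $\chi$ is fixed by $B$, hence by $G$, because $G/B$ is compact. Extended by zero on a Levi factor, it integrates to a holomorphic homomorphism $\chi:G\to\C$ with $\chi|_V=\ell$.

Now $\beta-\re\chi$ is $R$-invariant and descends to a psh function $\beta_1$ on $S$. So $\beta$ is the pullback of $\beta_1(s)+\log|z|$ under the surjective homomorphism
\[
 G\to S\times\C^*,\qquad g\mapsto(gR,e^{\chi(g)}).
\]
This function is nonconstant, psh and invariant under the image of $H$. By Proposition \ref{red} that image is obstructed, and hence so is $H$. \qed

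\gap
We can now prove the main result.

\begin{Th}\label{MT}
Let $G$ be a connected complex Lie group, $H$ a closed complex subgroup and $X=G/H$. The following conditions are equivalent.\\
1) $X$ is pseudoconcave.\\
2) Every compact subset of $X$ lies in a pseudoconcave open set.\\
3) Every plurisubharmonic function on $X$ is constant.\\
4) $H$ is not obstructed, that is,
\begin{itemize}
\item[i)] in every adjoint module, each vector with bounded $H$-orbit is fixed by $G$, and
\item[ii)] no nonzero dominant real character of a parabolic subgroup containing $H$ vanishes on $H$.
\end{itemize}
\end{Th}

\pf We may assume $\dim G>0$, and replace $G$ by its universal cover and $H$ by its preimage. This does not affect 4): the kernel of the covering acts trivially on adjoint modules, so if the character (\ref{dom}) vanishes on it, then so does $\mu$.

The implication 2)$\,\Rightarrow\,$1) is trivial, and 1)$\,\Rightarrow\,$3) is Lemma \ref{conv}. Propositions \ref{dich} and \ref{conc} give 3)$\,\Rightarrow\,$2), and the functions (\ref{elem}) give 3)$\,\Rightarrow\,$4).

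\gap
4)$\,\Rightarrow\,$3): We show by induction on $\dim G$ that an arbitrary subgroup $H$ of a simply connected $G$ is obstructed if it has a nonconstant invariant psh function. For semisimple $G$ this is Proposition \ref{red}.

Otherwise choose $V$ as at the beginning of this section. If there is a nonconstant $VH$-invariant psh function, the induction hypothesis applies to the image of $H$ in the simply connected group $G/V$. If there is none, then by Proposition \ref{dich} the group $VH$ is filling and $H$ is not. Lemmas \ref{L2} and \ref{L3} finish the proof. \qed

\gap
Andreotti's finiteness theorems \cite{An} now give the following.

\begin{Cor}\label{fin}
Let $X$ be a complex homogeneous manifold without nonconstant psh functions. Then $\dim H^0(X,E)<\infty$ for every holomorphic vector bundle $E$, homogeneous or not. The field of meromorphic functions on $X$ is finitely generated over $\C$, of transcendence degree at most $\dim X$.
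\end{Cor}

\section{Examples}

The first example is a large class of pseudoconcave manifolds. The other two illustrate the obstructions a) and b).

\subsection{Zariski Dense Subgroups}

Let $G$ be perfect and $\Ad(H)$ Zariski dense in $\Ad(G)$. {\it Then $G/H$ is pseudoconcave if and only if $H$ has unbounded image in every simple quotient of $G$.}

A bounded image clearly gives a). For the converse, b) is impossible, since density forces $P=G$ and $G$ has no nontrivial characters. Suppose that a) holds. By density $Hv$ spans the module generated by $v$, so $H$ acts on this module as a bounded group. The image of $G$ is then the Zariski closure of a compact group. It is thus reductive, perfect and nontrivial, and $H$ is bounded in each of its simple quotients.

In particular, $S/\Gamma$ is pseudoconcave for every Zariski dense discrete subgroup $\Gamma$ of a simple group $S$, for instance a Schottky group in ${\rm SL}(2,\C)$. The same holds for $({\rm SL}(2,\C)\ltimes\C^3)/\Gamma$, where $\Gamma$ is one of the free groups of Margulis that act properly on $\R^3$; these quotients are discussed in \cite{GMO}.

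\subsection{A Compact Factor}

Let $\Gamma$ be an irreducible arithmetic lattice in ${\rm SL}(2,\R)\times{\rm SU}(2)$, coming from a quaternion algebra over a real quadratic field. It is discrete and Zariski dense in $G={\rm SL}(2,\C)^2$. Its second projection is bounded, so $G/\Gamma$ is not pseudoconcave. Hence the criterion cannot be stated in terms of the Zariski closure of $H$ alone.

\subsection{Irrational Coefficients}

Let $X$ be the quotient of $(\C^2\setminus\{0\})^2$ by the group generated by $(z,w)\mapsto(2z,w/3)$. It is homogeneous under ${\rm GL}(2,\C)^2$ and carries the psh function
\[
 \log3\cdot\log\|z\|+\log2\cdot\log\|w\| ,
\]
which is of type b). So $X$ is not pseudoconcave.

On the other hand, a pluriharmonic function on $X$ lifts to the real part of a holomorphic function $f$, and $f$ extends to $\C^4$. The difference $f(2z,w/3)-f(z,w)$ is constant and vanishes at the origin. Since $2^m=3^n$ only for $m=n=0$, the function $f$ is constant. Thus pluriharmonic functions do not detect pseudoconcavity for general $G$.

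\section{A Remark on Algebraic Quotients}

For algebraic subgroups the real coefficients in (\ref{dom}) can be replaced by integers. Pseudoconcavity then becomes the condition that $H$ is epimorphic in the sense of \cite{BB}.

\begin{Prop}
Let $H$ be an algebraic subgroup of a connected complex linear algebraic group $G$. Then $G/H$ is pseudoconcave if and only if every regular function on it is constant.
\end{Prop}

\pf Necessity follows from Theorem \ref{MT}. Suppose that $\C[G/H]=\C$. Then $\C[G/H^\circ]=\C$, since this domain is integral over $\C[G/H]$. Adjoint modules are rational $G$-modules. If $Hv$ is bounded, then $H^\circ$ fixes $v$, so the regular map $gH^\circ\mapsto gv$ is constant. This excludes a).

Assume b). Since $G/G'$ is the product of an algebraic torus and a vector group, we can write $\mu=\sum c_i\log|\psi_i|+\re\alpha$ with algebraic homomorphisms $\psi_i:G\to\C^*$ and $\alpha:G\to\C$. Evaluating $\lambda$ on the unipotent one-parameter subgroups of $H$ and using the Jordan decomposition gives $\alpha(H)=0$. Hence $\alpha=0$.

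The vanishing of $\lambda$ on $H^\circ$ is now a system of linear equations for $(c_i,a_j)$ with integer coefficients. The conditions $a_j>0$ and $\lambda\ne0$ are open, so they hold for some integer solution. For this solution
\[
 g\mapsto\prod_i\psi_i(g)^{c_i}\ \bigotimes_j(gv_j)^{\otimes a_j}
\]
is a nonconstant regular map on $G/H^\circ$, a contradiction. \qed

\section{Classification of Pseudoconcave Solvmanifolds}

For solvable groups the criterion involves only actions on a line. The next theorem contains Conjecture 1.1 of \cite{FG} and answers the questions (Q1)--(Q3) asked there. The isotropy need not be discrete, and nothing is assumed about the nilradical.

\begin{Th}
Let $X=G/H$ with $G$ connected and solvable. The following conditions are equivalent.
\begin{enumerate}
\item $X$ is pseudoconcave.
\item Every plurisubharmonic function on $X$ is constant.
\item Every pluriharmonic function on $X$ is constant.
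\item No nonzero real character of $G$ vanishes on $H$, and in every holomorphic affine action of $G$ on $\C$ each fixed point of $H$ is fixed by $G$.
\end{enumerate}
\end{Th}

\pf The implication (1)$\,\Rightarrow\,$(2) is part of Theorem \ref{MT}, and (2)$\,\Rightarrow\,$(3) is trivial. If (4) fails, then a real character, or the real part of an orbit map $G/H\to\C$, violates (3).

Assume (4). The only parabolic subgroup is $G$, so b) does not hold. Suppose that a) holds, and pass to a quotient module of least dimension in which the image of $v$ is not fixed by $G$. We again call this image $v$. By Lie's theorem the module contains an invariant line $L$, and by minimality $v$ is fixed modulo $L$. So $G$ acts affinely on $v+L\cong\C$, with a character $\omega$ as linear part.

By (4) the bounded orbit $Hv$ has more than one point. Its diameter is preserved by $H$, so $\log|\omega|$ vanishes on $H$. By (4) again $|\omega|=1$ on $G$, and so $\omega=1$. Then $H$ acts by translations and has a bounded orbit with more than one point, which is absurd. Hence $H$ is not obstructed, and Theorem \ref{MT} gives (1). \qed

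\gap{\bf Remark:}\
Here are noncompact examples with nilradical of arbitrary step. Let $U_n$ be the group of upper unitriangular matrices and $N=U_n(\C)\times U_n(\C)$, $n\ge2$. Embed $\Gamma_N=U_n(\Z[\sqrt2])$ in $N$ by the two real places. Let $t\in\C$ multiply the $(j,k)$ entries of the two factors by $e^{(k-j)t}$ and $e^{-(k-j)t}$, and put
\[
 G=\C\ltimes N,\qquad \Gamma=\big(\Z\log(3+2\sqrt2)+2\pi i\Z\big)\ltimes\Gamma_N .
\]
Then $G'=N$ and $\Gamma$ maps onto a lattice in $G/G'$. In an affine action on $\C$ the group $N$ acts by translations. If $\Gamma$ has a fixed point, then $N$ acts trivially, because $\Gamma_N$ is Zariski dense in $N$. The orbit map of that point is then doubly periodic, hence constant. So (4) holds and $G/\Gamma$ is pseudoconcave. For $n=2$ this is the threefold considered in \cite{FG}.

\end{document}
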